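# Hopf-power Eigenbases without Commutativity or Cocommutativity

Claude

*Autonomous unpublished manuscript*

## Abstract

Pang gave algorithms for an eigenbasis of the Hopf-power map $\Psi^a$ on a graded connected Hopf algebra $\mathcal H$ that is commutative or cocommutative. This paper replaces that hypothesis by a necessary and sufficient one. In characteristic zero, for any integer $a\ge2$, the map $\Psi^a$ is diagonalisable exactly when $\sum x_{(1)}x_{(2)}=\sum x_{(2)}x_{(1)}$ for all $x\in\mathcal H$. If $\mathcal H_1\ne0$, there is also a criterion for each individual degree: $\Psi^a$ is diagonalisable on $\mathcal H_n$ exactly when $\sum x_{(1)}\cdots x_{(a)}=\sum x_{(a)}\cdots x_{(1)}$ for all $x\in\mathcal H_n$. In both situations, one algorithm produces an eigenbasis together with its dual basis. This determines which Hopf-power Markov chains are diagonalisable, and diagonalises all that are.

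## 1 Introduction

### 1.1 The Hopf-power Map

Throughout, $\mathcal H=\bigoplus_{n\geq0}\mathcal H_n$ is a graded connected Hopf algebra over a field $\mathbb F$ of characteristic zero, with each $\mathcal H_n$ finite-dimensional. Its graded dual is $\mathcal H^*$. Write $\iota$ for the identity map, $\tau$ for the exchange of two tensor-factors, and $\bar\Delta(x):=\Delta(x)-1\otimes x-x\otimes1$ for the reduced coproduct in positive degrees.

The *$a$th Hopf-power map*, and its counterpart for the opposite product, are
$$\Psi^a(x):=m^{[a]}\Delta^{[a]}(x)=\sum x_{(1)}\cdots x_{(a)},\qquad \Psi^a_{\rm op}(x):=\sum x_{(a)}\cdots x_{(1)}.$$
The *Eulerian map* $e$ is the convolution logarithm of $\iota$. So $e(1)=0$, and in positive degrees
$$e=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}m^{[r]}\bar\Delta^{[r]}.$$
The formula $\Psi^a=\sum_k a^ke^{*k}/k!$ extends the Hopf-powers to all $a\in\mathbb F$. The case $a=-1$ is the antipode.

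### 1.2 Diagonalising Hopf-powers

On a combinatorial Hopf algebra, a rescaling of $\Psi^a:\mathcal H_n\to\mathcal H_n$ drives a Markov chain that breaks and reassembles objects of size $n$ [DPR14, Pan14]. Riffle-shuffling is the best-known case. Eigenvectors of $\Psi^a$ on $\mathcal H$ and on $\mathcal H^*$ supply the left and right eigenfunctions of the chain.

If $\mathcal H$ is commutative or cocommutative, then $e$ is idempotent, the *power rule* $\Psi^a\Psi^{a'}=\Psi^{aa'}$ holds, and the Hopf-powers are diagonalisable [Pat93]. Under this hypothesis, [Pan14, Th. 2.5.1] constructs explicit eigenbases, extending [DPR14, Th. 3.15, 3.16].

For general $\mathcal H$, Aguiar and Lauve [AL15] found the characteristic polynomial of $\Psi^a$. In particular, its eigenvalues on $\mathcal H_n$ are among $1,a,\dots,a^n$. Li and Zhou [LZ24] gave a basis in which all Hopf-powers are triangular. An eigenbasis need not exist: both [Pan14, Sec. 2.6] and [LZ24, Sec. 1.3] observe this for the Malvenuto–Reutenauer algebra. As for the power rule, Landers, Montgomery and Schauenburg [LMS06, Sec. 1] report knowing no examples beyond those obtained from commutative and cocommutative ones by tensor products, duals, subalgebras and quotients.

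This paper decides when an eigenbasis exists, and constructs one whenever it does. Section 2 contains the statements and examples. Section 3 expands the natural operations on $\mathcal H$ into graphs built from a bracket and a cobracket. The idea of such an expansion comes from the quantisation of Lie bialgebras [EK98, EE05], though the version needed here is proved directly. Section 4, the core of the argument, shows that the two leading terms of the expansion control all the others. Section 5 deduces the theorems.

## 2 An Algorithm for a Full Eigenbasis

Let $e_{\rm op}$ be the Eulerian map for the opposite product, and set
$$\tilde e:=\tfrac12(e+e_{\rm op}).$$
Choose a homogeneous basis $\mathcal P$ of the image of $\tilde e$, and define $p^*\in\mathcal H^*$ by $\tilde e(x)=\sum_{p\in\mathcal P}p^*(x)p$. For a multiset $M=\{p_1,\dots,p_k\}$ in $\mathcal P$, let $Z(M)$ be the product of the factorials of its multiplicities, and put
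$$g_M:=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}p_{\sigma(1)}\cdots p_{\sigma(k)},\qquad f_M:=\frac1{k!\,Z(M)}\sum_{\sigma\in\mathfrak S_k}p^*_{\sigma(1)}\cdots p^*_{\sigma(k)}.$$

The first theorem concerns a single degree, as a Markov chain requires.

**Theorem 2.1 (Eigenbasis criterion in one degree).** *Suppose $\mathcal H_1\neq0$. For each $n\ge1$ and each scalar $a\ne0,\pm1$, the following are equivalent:*

*(i) $\Psi^a$ is diagonalisable on $\mathcal H_n$;*

*(ii) $\Psi^a=\Psi^a_{\rm op}$ on $\mathcal H_n$;*

*(iii) the $g_M$ of degree $n$ form a basis of $\mathcal H_n$, with dual basis $\{f_M\}$, and $\Psi^a(g_M)=a^{|M|}g_M$.*

When all degrees up to $n$ are taken together, no assumption on $\mathcal H_1$ is necessary, and the answer does not depend on $a$.

**Theorem 2.2 (Eigenbasis criterion in all degrees up to $n$).** *Fix $n\geq 1$, a scalar $a\ne0,\pm1$, and scalars $a',a''$ with $a',a'',a'a''\notin\{0,1\}$. The following statements about $\mathcal H_0\oplus\dots\oplus\mathcal H_n$ are equivalent:*

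*(i) $m\Delta=m\tau\Delta$;*

*(ii) $\Psi^a$ is diagonalisable;*

*(iii) $e$ is idempotent;*

*(iv) $\Psi^{a'}\Psi^{a''}=\Psi^{a'a''}$;*

*(v) for every $k$, the map $x\mapsto\sum x_{(\sigma(1))}\cdots x_{(\sigma(k))}$ is independent of $\sigma\in\mathfrak S_k$;*

*(vi) the $g_M$ form a basis, with dual basis $\{f_M\}$, and $\Psi^t(g_M)=t^{|M|}g_M$ for every scalar $t$.*

*In particular, $\Psi^a$ is diagonalisable on the whole of $\mathcal H$ if and only if $m\Delta=m\tau\Delta$.*

**Theorem 2.3 (At most one exceptional degree).** *Suppose $\mathcal H_1\ne0$ and $m\Delta\ne m\tau\Delta$, and let $n_0$ be the least degree in which these two maps differ. If $a\neq0,\pm1$ and $\Psi^a$ is diagonalisable on $\mathcal H_n$ for some $n\ge n_0$, then $n_0<n<2n_0$, and the number $(n-n_0)(a+1)/a$ depends only on $\mathcal H$. So each such $a$ has at most one such $n$, and each $n$ has at most one such $a$.*

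*Remarks.*

1. If $\mathcal H$ is commutative or cocommutative, then $m\Delta=m\tau\Delta$ and $\tilde e=e$. For $\mathcal P$ one can take, respectively, the images under $e$ of free generators, or a basis of the primitives. The $g_M$ are then the eigenbases in Parts A and B of [Pan14, Th. 2.5.1], of which Parts A$'$ and B$'$ are special cases.

2. The equivalence of (i) and (ii) in Theorem 2.1 also holds for the excluded values of $a$. For $a=0,1$, both statements are true. For $a=-1$, the antipode has eigenvalues $\pm1$ and inverse $\Psi^{-1}_{\rm op}$, so this is the observation in [AL15] that it is diagonalisable exactly when it is an involution.

3. The Markov chains of [Pan14, Sec. 4.3] have $\mathcal H_1\neq0$, so Theorem 2.1 applies to all of them. Let $\eta$ be the rescaling function defined there. By [Pan14, Prop. 3.2.1], every diagonalisable chain has dual bases of left and right eigenfunctions
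$$\mathbf g_M(x)=\eta(x)\cdot(\text{coefficient of }x\text{ in }g_M),\qquad \mathbf f_M(x)=f_M(x)/\eta(x),$$
with eigenvalues $a^{|M|-n}$.

4. This paper does not settle whether Theorem 2.1 remains true when $\mathcal H_1=0$.

The first example below is also needed in the proofs. Write $u\wedge v:=u\otimes v-v\otimes u$.

**Example 2.4 (A test family).** Fix $h\ge2$ and scalars $\rho,\theta$. Let $L$ be the Lie algebra with basis $y,u,v,w,z$, in degrees $1,2h-1,h,h,2h$, where
$$[y,u]=\rho z,\qquad [v,w]=(\theta-\rho)z,$$
and all other pairs of basis elements commute. Form $\mathcal H$ by freely adjoining to the enveloping algebra $\mathcal U(L)$ a generator $x$ of degree $2h$, with
$$\bar\Delta(x)=\tfrac12(y\wedge u+v\wedge w).$$
This is coassociative because $y,u,v,w$ are primitive.

Set $X_k:=\frac1k\sum_{i=0}^{k-1}y^ixy^{k-1-i}$ and $Z_k:=y^{k-1}z$. Then $\Psi^a(Z_k)=a^kZ_k$, and
$$\Psi^a(X_k)=a^kX_k+\frac{a^{k-1}(a-1)}{12}\Big(3a\theta+(k-1)(a+1)\rho\Big)Z_k.\tag{2.1}$$
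Both sides of (2.1) are polynomial in $a$, so it suffices to check it for positive integers. Apply $\Psi^a$ to
$$\sum_{k\ge1}\frac{t^{k-1}}{(k-1)!}X_k=\int_0^1\exp(sty)\,x\,\exp((1-s)ty)\,ds.$$
The terms where $x$ stays whole in one tensor-factor give $a^kX_k$. Since $\exp(ty)u\exp(-ty)=u+t\rho z$, the terms where $\bar\Delta(x)$ occupies tensor-factors $i<j$ give
$$\tfrac12\big(\theta+(j-i)\rho ty\big)z\exp(aty).$$
There are $\binom a2$ such pairs, and $\sum_{i<j}(j-i)=\binom{a+1}3$. This proves (2.1).

For $\theta=0$ and $\rho=1$, the antipode negates every generator, so it is an involution. Yet (2.1) exhibits a non-trivial Jordan block for every $a\ne0,\pm1$. Hence Theorem 2.2 must exclude $a=-1$.

**Example 2.5 (The exceptional degree occurs).** Fix integers $a\ge2$ and $j\ge1$. In Example 2.4, take $h>j$, $\rho=3a$ and $\theta=-j(a+1)$. The algebra is cocommutative below degree $2h$, and $(m\Delta-m\tau\Delta)(x)=\theta z\neq0$. So $n_0=2h$.

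Nevertheless, $\Psi^a$ is diagonalisable in degree $n=n_0+j$. Indeed, $\mathcal H_n=\mathcal U(L)_n\oplus V$, where $V$ is spanned by the $y^ixy^{j-i}$. Let $W\subseteq\mathcal U(L)_n$ be spanned by $Z_{j+1}$ and the symmetrisations of $y^{j+1}u$ and $y^jvw$. These are eigenvectors, with eigenvalues $a^{j+1},a^{j+2},a^{j+2}$.

The space $V\oplus W$ is invariant. Modulo $W$, the map $\Psi^a$ acts as it would if $x$ were primitive, with simple eigenvalues $a,\dots,a^{j+1}$. So the only possible non-trivial Jordan block in $V\oplus W$ has eigenvalue $a^{j+1}$. It does not occur, as $X_{j+1}$ is an eigenvector by (2.1). Finally, $\Psi^a$ is diagonalisable on $\mathcal U(L)_n$ by cocommutativity.

**Example 2.6 (A new source of the power rule).** Let $A=\mathbb F[v_0,v_1,w_0,w_1,x_0,x_1]$, where $v_i,w_i$ are primitive of degree $1+i$, and
$$\bar\Delta(x_0)=v_0\wedge w_1+v_1\wedge w_0,\qquad\bar\Delta(x_1)=2\,v_1\wedge w_1.$$
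Let $\partial$ be the derivation sending $v_0,w_0,x_0$ to $v_1,w_1,x_1$, and the latter three to zero. It is also a coderivation. So one can form $\mathcal H=\bigoplus_iAy^i$, with $y$ primitive of degree 1 and $yf-fy=\partial f$ for $f\in A$. Then
$$m\Delta(f\exp(ty))=\sum f_{(1)}\exp(t\partial)(f_{(2)})\,\exp(2ty),$$
and $m\tau\Delta$ is given by the same formula with $f_{(1)}$ and $f_{(2)}$ exchanged. Apart from the factor $\exp(2ty)$, both expressions are multiplicative in $f$. They agree on the six generators, where $(\partial\otimes\iota)\bar\Delta=(\iota\otimes\partial)\bar\Delta$. So all the statements of Theorem 2.2 hold in every degree.

However, $\mathcal H$ is not a subquotient of a tensor product of commutative and cocommutative Hopf algebras. In any such subquotient, $\sum x_{(1)}\Psi^{-1}(x_{(3)})\otimes x_{(2)}$ commutes with $\mathcal H\otimes1$ for all $x$. Here, for $x=x_0$, this element is $1\otimes x_0+2\bar\Delta(x_0)$, which does not commute with $y\otimes1$.

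## 3 Expansion into Graphs

This section regards $\mathcal H$ as a perturbation of a symmetric algebra, and computes the first correction to $\Psi^a$. From now on $n$ is fixed, and all maps are restricted to total degree at most $n$.

### 3.1 Operations

An *operation* is a family of maps $\mathcal H^{\otimes p}\to\mathcal H^{\otimes q}$, one for each $\mathcal H$, given by a single formula. A formula is a linear combination of composites of tensor products of $\iota,\tau,m,\Delta$, the unit and the counit $\varepsilon$. An operation is *unary* if $p=q=1$. Set
$$\mu:=m-m\tau,\qquad\kappa:=\Delta-\tau\Delta,$$
and let $I^r$ be the span of the composites involving at least $r$ copies of $\mu$ or $\kappa$ in total. Write $I$ for $I^1$. Evaluating an operation on $\mathcal H^*$ and transposing gives its *dual*. Duality exchanges $\mu$ with $\kappa$, and preserves each $I^r$.

The *level* of an element of $\mathcal H^{\otimes p}$ is the largest $i$ such that it lies in the $i$th power of the augmentation ideal. The *gain* of a map is the largest $r$ such that it raises every level by at least $r$. The zero map has gain $\infty$, and any other map has gain at most $n$.

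**Lemma 3.1.** *Every operation has non-negative gain, $\kappa$ has gain at least 1, and $I^{2n+1}=0$.*

*Proof.* The structure maps respect powers of the augmentation ideals. The algebra maps $\Delta$ and $\tau\Delta$ agree modulo elements of level at least 2. So, on a product of $i$ elements of positive degree, they agree modulo elements of level at least $i+1$. Thus $\kappa$ has gain at least 1, and a composite with more than $n$ copies of $\kappa$ vanishes. By duality, so does one with more than $n$ copies of $\mu$. ∎

Modulo $I$, convolution of operations is commutative. Now $\Delta$ is the convolution product of $x\mapsto x\otimes1$ and $x\mapsto1\otimes x$. Taking logarithms, and then duals, gives
$$\bar\Delta e\equiv0,\qquad em\equiv e\otimes\varepsilon+\varepsilon\otimes e\pmod I.\tag{3.1}$$
In particular $e^2\equiv e\equiv\tilde e$, so $\tilde e^2-\tilde e$ is nilpotent.

Let $\pi$ be the projection onto the generalised 1-eigenspace of $\tilde e$, along its generalised 0-eigenspace, and set $\mathfrak g:=\pi(\mathcal H)$. Then $\pi$ is a polynomial in $\tilde e$ that can be chosen independently of $\mathcal H$. So it is a self-dual operation, and $\pi\equiv e\pmod I$. The space $\mathfrak g$ contains the primitives. Reversing either the product or the coproduct exchanges $e$ with $e_{\rm op}$, and so leaves $\pi$ unchanged.

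Identify $S^k:=S^k(\mathfrak g)$ with the symmetric tensors in $\mathfrak g^{\otimes k}$, via the averaging map $\mathrm{Sym}$. A dot denotes the product of $S(\mathfrak g)$, so $u\cdot v=\frac12(u\otimes v+v\otimes u)$. Define $\phi:S(\mathfrak g)\to\mathcal H$ and $\psi:\mathcal H\to S(\mathfrak g)$ by
$$\phi|_{S^k}:=m^{[k]},\qquad\psi:=\sum_k\frac1{k!}\,\mathrm{Sym}\circ\pi^{\otimes k}\Delta^{[k]}.$$

**Lemma 3.2.** *The map $\phi$ is bijective, and $\phi^{-1}$ is given by operations congruent to $\psi$ modulo $I$. Under $\phi$, the product and coproduct of $\mathcal H$ agree modulo $I$ with those of $S(\mathfrak g)$, where $\mathfrak g$ is primitive.*

*Proof.* Work modulo $I$. Then $\phi\psi\equiv\sum_ke^{*k}/k!=\iota$.

By (3.1), $\Delta^{[l]}$ sends a product of $k$ elements of $\mathfrak g$ to the sum of all ways to distribute them amongst $l$ tensor-factors. Also by (3.1), $\pi^{\otimes l}$ keeps only the distributions with exactly one element in each factor. Hence $\psi\phi\equiv\iota$.

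By Lemma 3.1, both composites are invertible, and $\phi^{-1}=\psi\sum_r(\iota-\phi\psi)^r$. The last claim holds since, modulo $I$, the product is commutative and $\mathfrak g$ is primitive. ∎

Henceforth identify $\mathcal H$ with $S(\mathfrak g)$ through $\phi$. Each operation becomes a block matrix, whose *entries* are operations between tensor powers of $\mathfrak g$.

### 3.2 Joins and Splits

Define the *join* $b$ and the *split* $d$ by
$$b:=\pi\mu(\pi\otimes\pi),\qquad d:=(\pi\otimes\pi)\kappa\pi.$$
Both are antisymmetric, and they are dual to each other. For $x,y\in\mathfrak g$, write $[x,y]:=b(x\otimes y)$ and $x'\otimes x'':=dx$, omitting the summation sign.

A *graph* is a composite of tensor products of $b,d,\iota,\tau$, acting between tensor powers of $\mathfrak g$. Picture it as an acyclic directed graph whose vertices are the joins and splits. A graph is *split-first* if all splits are performed before all joins. Composing a graph with $\mathrm{Sym}$ on both sides gives a *symmetrised graph*.

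Five combinations of two-vertex graphs will be called the *defects*:
$$\begin{aligned}
R_1(x,y,z)&:=[[x,y],z]+[[y,z],x]+[[z,x],y],\\
R_2&:=\text{the dual of }R_1,\\
R_3(x,y)&:=d[x,y]-x'\otimes[x'',y]-[x,y']\otimes y''-[x',y]\otimes x''-y'\otimes[x,y''],\\
Dx&:=[x',x''],\\
\Omega(x,y)&:=x'\cdot[x'',y]+y'\cdot[y'',x].
\end{aligned}$$
The first three measure how far $\mathfrak g$ is from a Lie bialgebra. The map $D$ is familiar from quantisation, where it governs the square of the antipode [EE05, Sec. 4].

**Lemma 3.3 (Expansion Lemma).** *Each entry of an operation in $I^r$ is a linear combination of split-first graphs with at least $r$ vertices, with coefficients independent of $\mathcal H$. Moreover $R_1,R_2,R_3\in I^3$.*

*Proof.* The commutator of the algebra $\mathcal H\otimes\mathcal H$ is an operation in $I$, and $\mathfrak g$ is primitive modulo $I$. So $\bar\Delta\mu(\pi\otimes\pi)\in I^2$. Hence, modulo $I^2$,
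$$\mu(\pi\otimes\pi)\equiv e\mu(\pi\otimes\pi)\equiv b.$$
By the Leibniz rule, $\mu$ on $S^k\otimes S^l$ is therefore congruent modulo $I^2$ to a sum of products of $k+l-1$ elements of $\mathfrak g$, one of which is a join. Lemma 3.2 allows these products to be evaluated in $S(\mathfrak g)$. So the entries of $\mu$ are combinations of one-vertex graphs modulo $I^2$.

As $\pi$ kills such products modulo $I$ unless $k=l=1$, it also follows that $\pi\mu\equiv b\pmod{I^2}$. Duality exchanges $\phi$ and $\psi$ up to scalars on each $S^k$. Hence the entries of $\kappa$ are also combinations of one-vertex graphs modulo $I^2$, and $\kappa\pi\equiv d\pmod{I^2}$.

By Lemma 3.2, the entries of the structure maps are, modulo $I$, combinations of graphs without vertices. Multiplying matrices shows that each entry of an operation in $I^r$ is a combination of $r$-vertex graphs plus an operation in $I^{r+1}$. Repeat this on the remainder. The process stops by Lemma 3.1.

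The Jacobi identity for $\mu$ gives $R_1\in I^3$, and dually $R_2\in I^3$. With $\mu_2$ the commutator of $\mathcal H\otimes\mathcal H$,
$$\kappa\mu(x\otimes y)=\mu_2(\kappa x,\Delta y)+\mu_2(\tau\Delta x,\kappa y).$$
For $x,y\in\mathfrak g$, reducing this modulo $I^3$ gives $R_3\in I^3$.

Finally, $R_3$ moves a split past a join, at the cost of graphs with more vertices. Iterating moves a split past a whole tree of joins. Doing this for each split in turn, and using downward induction on the number of vertices, makes all graphs split-first. ∎

### 3.3 The Leading Terms

Extend $D$ to a derivation of $S(\mathfrak g)$, and extend $\Omega$ by
$$\Omega(x_1\cdot\ldots\cdot x_k):=\sum_{i<j}\Omega(x_i,x_j)\cdot\prod_{l\ne i,j}x_l.$$
So $\Omega$ is zero on $S^1$.

**Lemma 3.4.** *The restriction of a unary operation to $S^k$ has the form*
$$\lambda_k+\alpha_kD+\beta_k\Omega+E_k,$$
*where the scalars are independent of $\mathcal H$, and $E_k$ is a combination of symmetrised graphs with at least three vertices. Those that land in $S^k$ have at least two splits. For $\Psi^a$, one can take*
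$$\lambda_k=a^k,\qquad\alpha_k=\frac{a^k(a-1)}8,\qquad\beta_k=-\frac{a^{k-1}(a^2-1)}{12}.\tag{3.2}$$
*For $\Psi^a_{\rm op}$, negate $\alpha_k$ and $\beta_k$. For $e$, take the coefficients of $a^1$ in (3.2).*

*Proof.* Apply the Expansion Lemma. By antisymmetry, a symmetrised graph vanishes if it starts with a join or ends with a split. So a non-zero one with one or two vertices consists of a split attached to a join, by two edges or by one. These give multiples of $D$ and $\Omega$. A graph with $k$ inputs and $k$ outputs has equally many joins and splits, which gives the claim about $E_k$.

To find the scalars, take an expansion valid up to degree $n+3$, and evaluate it on $X_k$ in Example 2.4 with $h=2$. There $\tilde e(x)=x$, so $x\in\mathfrak g$ and $X_k=y^{k-1}\cdot x$. Also
$$dx=y\wedge u+v\wedge w,\qquad Dx=2\theta z,\qquad\Omega(x,y)=-\rho\,y\cdot z.$$
Since $y,u,v,w$ are primitive, every split-first graph with two or more splits kills $X_k$. So the $S^k$-component of the image of $X_k$ is
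$$\lambda_kX_k+\big(2\theta\alpha_k-(k-1)\rho\beta_k\big)Z_k.$$
Comparing with (2.1), for all $\theta$ and $\rho$, gives (3.2). Comparing with its coefficient of $a^1$ gives the claim for $e$.

Reversing the product fixes $\mathfrak g$, $\phi$ and $d$, and negates $b$. This gives the claim for $\Psi^a_{\rm op}$. ∎

## 4 Null Graphs

The goal of this section is to express the remainders $E_k$ in terms of the five defects. The arguments are purely formal, and formulae with letters $x,y,\dots$ are shorthand for graphs. They depend on all degrees in $\mathfrak g$ being positive.

A *labelled graph* is a graph with a positive degree prescribed on each edge, adding up at each vertex. It is evaluated by inserting the corresponding projections, so a graph is the sum of its labellings. Consider formal linear combinations of labelled graphs, modulo the antisymmetry of $b$ and $d$. Call one *null* if it is a linear combination of expressions
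$$\Gamma_1\circ(R\otimes\iota\otimes\dots\otimes\iota)\circ\Gamma_2,\tag{4.1}$$
where $R$ is a defect and $\Gamma_1,\Gamma_2$ are labelled graphs. Write $\sim$ for equality modulo null combinations.

Duality reverses all edges. It exchanges $R_1$ with $R_2$ and fixes the other three defects, so it preserves nullity.

### 4.1 A Frobenius Rule

Let $d_k$ be the component of $d$ whose first tensor-factor has degree $k$, and set
$$T_k(x,y):=(\iota\otimes b)(d_kx\otimes y).$$

**Lemma 4.1.** *For homogeneous $x,y,z$,*
$$\tfrac12d[x,y]\sim x'\otimes[x'',y]+[x,y']\otimes y''\sim[x',y]\otimes x''+y'\otimes[x,y''],\tag{4.2}$$
$$d_k[x,y]\sim\begin{cases}2\,T_k(x,y)&\text{if }k<\deg x,\\0&\text{if }k=\deg x,\\2\,(b\otimes\iota)(x\otimes d_{k-\deg x}\,y)&\text{if }k>\deg x,\end{cases}\tag{4.3}$$
$$(d\otimes\iota)\,d\,[[x,y],z]\sim0.\tag{4.4}$$

*Proof.* The last two expressions in (4.2) have sum $d[x,y]-R_3(x,y)$ and difference $2\Omega(x,y)$. This proves (4.2).

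In the middle expression of (4.2), the first tensor-factor has degree less than $\deg x$ in the first term, and greater than $\deg x$ in the second. This proves (4.3).

For $k<\deg x$, apply $d_k$ to $[x,[y,z]]\sim[[x,y],z]-[[x,z],y]$. Using (4.3) once on the left, and twice on each term on the right, gives
$$2T_k(x,[y,z])\sim4T_k(x,[y,z]).$$
So $x'\otimes[x'',[y,z]]\sim0$, and dually $dx'\otimes[x'',y]\sim0$.

Now put $u=[x,y]$. By (4.2), $\frac12d[u,z]\sim u'\otimes[u'',z]+[u,z']\otimes z''$. The previous paragraph shows that the second term is null, and that the first becomes null under $d\otimes\iota$. This proves (4.4). ∎

Up to the factor 2, (4.3) resembles the defining relation of a Frobenius algebra. The next proof adapts the standard normal form for connected diagrams in that setting [Koc04].

A connected graph has *type* $(p,q,g)$ if it has $p$ inputs, $q$ outputs and $g$ independent undirected cycles. It then has $p-1+g$ joins and $q-1+g$ splits. Write $t_+:=\max(t,0)$.

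**Proposition 4.2.** *A connected labelled graph of type $(p,q,g)$ is null if $g\ge(3-p)_++(3-q)_+$.*

*Proof.* Call $bd_k$ a *loop*. An individual loop need not be null, although the sum of the loops is $D$. Two moves are available modulo null combinations.

(a) A split followed by a join along a single edge, as in $T_k(x,y)$, can be replaced by a multiple of a join followed by a split. This is (4.3).

(b) A loop on an input of a join can be replaced by a combination of loops on its output. Indeed,
$$[[x',x''],y]\sim[[x',y],x'']+[x',[x'',y]],$$
and (a) applies to both terms. Dually, a loop on an output of a split can be moved to its input.

Call a graph *standard* if it is a tree of joins, followed by a chain of loops, followed by a tree of splits. The claim is that every labelled graph is equivalent to a combination of graphs whose components are standard, with unchanged types. To see this, add the vertices one at a time. There are three cases.

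- Adding a split keeps a component standard.
- Suppose a join connects outputs of two different components. Move it up through both trees of splits by (a), and then past both chains of loops by (b).
- Suppose a join connects two outputs of the same component. Move it up by (a) until it meets the split at which those outputs separated. The two now form a loop, which (b) moves up to the chain.

This proves the claim.

By (4.3), a join followed by a loop is null, or equivalent to a multiple of a graph ending in $b(b\otimes\iota)$. Hence a tree of joins with $p$ inputs, followed by at least $(3-p)_+$ loops, is equivalent to a combination of graphs ending in $b(b\otimes\iota)$. Dually, at least $(3-q)_+$ loops followed by a tree of splits with $q$ outputs give graphs starting with $(d\otimes\iota)d$. The hypothesis provides enough loops for both, and (4.4) finishes the proof. ∎

### 4.2 Symmetrised Graphs

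**Proposition 4.3.** *Every symmetrised graph with at least one vertex is null.*

*Proof.* Symmetrising a graph symmetrises each of its components, so assume the graph is connected, of type $(p,q,g)$. Using $R_3$, assume also that it is split-first. If it has no splits, it vanishes by antisymmetry.

Suppose it has exactly one split. As the inputs are symmetrised, call them all $x$, and write $A:=[x,\,\cdot\,]$. By the Jacobi relation, the graph is a combination of terms $A^ix'\cdot A^jx''$, or of terms $[A^ix',A^jx'']$. Taking $y=x$ in (4.2) gives $Ax'\otimes x''\sim x'\otimes Ax''$. Therefore
$$A^ix'\otimes A^jx''\sim2^{-i-j}(A\otimes\iota+\iota\otimes A)^{i+j}dx.$$
The right side is antisymmetric, so its symmetrisation is zero. Its image under $b$ is equivalent to $2^{-i-j}A^{i+j}Dx$, which is null. By duality, the proposition also holds for graphs with at most one join.

So suppose there are at least two joins and two splits. The only such types not covered by Proposition 4.2 are
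$$(2,1,2),\quad(1,2,2),\quad(1,1,2),\quad(1,1,3),\quad(2,2,1).$$
Note first that
$$[x',[x'',y]]\sim\tfrac12[Dx,y]\sim0.\tag{4.5}$$
By (4.5) and its dual, any unlabelled graph containing a triangle is null. So is one containing a double edge, since that is a copy of $D$. In particular, all graphs of type $(2,1,1)$ are null.

*Types $(2,1,2)$ and $(1,2,2)$.* By duality, it suffices to treat the first. The splits produce four strands from the inputs $x,y$. By the Jacobi relation, the joins may be taken to form $[u_1,[u_2,[u_3,u_4]]]$, where $u_4$ is any chosen strand.

If both inputs are split, choose $u_4=y''$. Then either $x',x''$ are adjacent amongst $u_1,u_2,u_3$, or $u_2=y'$. Both cases contain a triangle.

If one input, say $y$, is not split, choose $u_4=y$. Using $R_2$, the second split may be taken to produce either $u_1,u_2$ or $u_2,u_3$. Again there is a triangle.

*Types $(1,1,2)$ and $(1,1,3)$.* Removing the first split leaves a graph of type $(2,1,1)$ or $(2,1,2)$. These were just shown to be null, with no symmetrisation.

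*Type $(2,2,1)$.* There are four vertices and one cycle, which may be assumed to have length four. Write $u\otimes w$ for $dx$. Up to sign, the possible graphs are
$$Y_1=u'\cdot[u'',[w,y]],\qquad Y_2=u'\cdot[w,[u'',y]],\qquad Y_3=[u,y']\cdot[w,y''].$$
First, $Y_1-Y_2\sim u'\cdot[[u'',w],y]$, which contains a triangle.

Next, put $v=[w,y]$. The defect $\Omega(u,v)$ gives $-Y_1\sim v'\cdot[v'',u]$. Expanding $dv$ by the last expression in (4.2) gives
$$-Y_1\sim2[w',y]\cdot[w'',u]+2y'\cdot[[w,y''],u].$$
Both terms contain a triangle, so $Y_1$ and $Y_2$ are null. Expanding $dv$ by the middle expression in (4.2) gives $-Y_1\sim2Y_2+2Y_3$, so $Y_3$ is null too. ∎

**Corollary 4.4.** *As an operation, each of $R_1,R_2,R_3$ equals a combination of null graphs, all having more splits than that defect.*

*Proof.* Lemma 3.3 expands each of them into graphs with at least three vertices. Reversing the coproduct fixes $b$ and negates $d$. By averaging the expansions for the two coproducts, assume that the number of splits in each graph has the same parity as in the defect.

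The graphs for $R_1$ then have type $(3,1,g)$ with $g\ge2$, and those for $R_2$ have type $(1,3,g)$ with $g\ge2$. The connected graphs for $R_3$ have type $(2,2,g)$ with $g\ge2$. All these are null by Proposition 4.2.

A disconnected graph for $R_3$ has a component with one input, one output and at least one vertex. This is null by Proposition 4.3. ∎

## 5 Proofs of the Eigenbasis Criteria

### 5.1 Negligible Maps

Now fix $\mathcal H$. An *extended defect* is an expression (4.1) in which $\Gamma_1$ or $\Gamma_2$ has a vertex. Set
$$\nu:=\min\big(\text{gain}-\text{number of splits}\big),$$
where the minimum is over all extended defects, evaluated on $\mathcal H$ in total degree at most $n$. The count includes the splits inside $R$. By Lemma 3.1, $0\le\nu\le\infty$, and $\nu=\infty$ exactly when all extended defects vanish.

Call a combination of labelled graphs, each with $s$ splits, *negligible* if its gain is at least $\nu+s+1$. Write $\approx$ for equality modulo negligible maps. Composing or tensoring a negligible map with a labelled graph keeps it negligible. If $\nu=\infty$, then $\approx$ is equality.

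**Lemma 5.1.**

*(a) $R_1,R_2,R_3$ are negligible.*

*(b) Suppose a unary operation with $\lambda_k=0$ vanishes on $\mathcal H_j$, where $j\le n$. Then $\alpha_kD+\beta_k\Omega\approx0$ on the degree $j$ part of $S^k$.*

*(c) If all extended defects are negligible, then $\nu=\infty$.*

*(d) Suppose $\nu=\infty$. Then, in degrees at most $n$, every unary operation equals $\lambda_k+\alpha_kD+\beta_k\Omega$ on $S^k$. In these degrees, the $g_M$ with $|M|=k$ form a basis of $S^k$, and $\{f_M\}$ is the dual basis to $\{g_M\}$.*

*Proof.* Each defect is homogeneous in its numbers of joins and splits. So a null combination of graphs with $s$ splits and at least three vertices is a combination of extended defects with $s$ splits. Its gain is therefore at least $\nu+s$.

Part (a) now follows from Corollary 4.4. For (b), take the $S^k$-component in Lemma 3.4: by Proposition 4.3, that component of $E_k$ has gain at least $\nu+2$. For (c), if $\nu$ were finite, then an extended defect attaining the minimum would not be negligible.

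If $\nu=\infty$, then every $E_k$ vanishes by Proposition 4.3, which is the first claim of (d). The operations $\tilde e$, $\pi$ and $\phi\psi$ are unchanged by reversing the product, whereas $D$ and $\Omega$ change sign. So these three have expansions with $\alpha_k=\beta_k=0$. Since $\tilde e\equiv\pi$ and $\phi\psi\equiv\iota$ modulo $I$, it follows that $\tilde e=\pi$ and $\psi=\phi^{-1}$.

Thus $\mathcal P$ is a basis of $\mathfrak g$ in degrees at most $n$, and $g_M=\phi(p_1\cdot\ldots\cdot p_k)$. By the definition of $\psi$, the coefficient of the monomial $p_1\cdot\ldots\cdot p_k$ in $\psi(x)$ is $f_M(x)$. ∎

To express diagonalisability as the vanishing of an operation, let $F$ be the monic polynomial whose roots are the distinct numbers amongst $1,a,\dots,a^n$, each taken once. Then $\Psi^a$ is diagonalisable on $\mathcal H_j$, for $j\leq n$, exactly when $F(\Psi^a)$ vanishes there.

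Multiplying the expansions of Lemma 3.4 modulo $I^3$ shows that $F(\Psi^a)$ has $\lambda_k=0$. Its $\alpha_k$ and $\beta_k$ are those of (3.2), multiplied by $F'(a^k)\ne0$. The same holds for $\Psi^a-\Psi^a_{\rm op}$, with 2 in place of $F'(a^k)$.

### 5.2 All Degrees up to $n$

*Proof of Theorem 2.2.* Each statement will be shown equivalent to
$$D=0\quad\text{and}\quad\Omega=0\quad\text{in degrees at most }n.\tag{5.1}$$

Assume (5.1). By Lemma 5.1.a, all five defects are negligible, so $\nu=\infty$ by Lemma 5.1.c. By Lemma 5.1.d, every unary operation acts on $S^k$ as the scalar $\lambda_k$, and (vi) follows. Moreover, every unary operation in $I$ vanishes, which gives (v). These two statements imply the other four.

Conversely, (v) implies (i), and (vi) implies (ii). Each of (i)–(iv) asserts the vanishing of a unary operation with all $\lambda_k=0$ and with $\alpha_1,\beta_2\ne0$. For (i) and (ii), this was noted above. For $e^2-e$, Lemma 3.4 gives $\alpha_1=-\frac18$ and $\beta_2=-\frac1{12}$. For $\Psi^{a'}\Psi^{a''}-\Psi^{a'a''}$, it gives
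$$\alpha_1=-\frac{a'a''(a'-1)(a''-1)}8,\qquad\beta_2=\frac{a'a''(a'-1)(a''-1)(a'a''-1)}{12}.$$

Lemma 5.1.b with $k=1$ now shows $D\approx0$, and then with $k=2$ shows $\Omega\approx0$. So all five defects are negligible. Hence $\nu=\infty$, and (5.1) holds. ∎

### 5.3 A Single Degree

In a single degree, $D$ and $\Omega$ can cancel each other, as in Example 2.5. The proof below shows that the extended defects vanish even then.

*Proof of Theorem 2.1.* Clearly (iii) implies (i). Assume (i) or (ii). By Lemma 5.1.b and (3.2),
$$\Omega\approx cD\ \text{ on the degree }n\text{ part of }S(\mathfrak g),\qquad\text{where } c:=\frac{3a}{2(a+1)}\ne0.\tag{5.2}$$
It suffices to prove $\nu=\infty$. For then (5.2) is an equality, so by Lemma 5.1.d both $\Psi^a$ and $\Psi^a_{\rm op}$ act as $a^k$ on the degree $n$ part of $S^k$, and all three statements follow.

*Step 1: solving for $\Omega$.* Measure levels in $S^k$ inside $\mathfrak g^{\otimes k}$. Levels are additive under the product of $S(\mathfrak g)$: in a basis of $\mathfrak g$ adapted to the filtration, the level of a polynomial is its lowest weighted degree. So a common non-zero factor can be cancelled from an estimate of levels.

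Take $0\ne y\in\mathcal H_1$, so $dy=0$. For $u\in\mathfrak g_i$ with $i<n$, apply (5.2) to $y^{n-i}\cdot u$. This gives
$$(n-i)\,\Omega(u,y)\approx c\,Du\cdot y.$$
Next, for $v\in\mathfrak g_l$ with $i+l\le n$, apply (5.2) to $y^{n-i-l}\cdot u\cdot v$, and substitute the previous relation. The result is
$$\Omega(u,v)\approx\frac{cl}{n-i}\,Du\cdot v+\frac{ci}{n-l}\,u\cdot Dv.\tag{5.3}$$

If $l=i$, the left side of (5.3) has no component in $\mathfrak g_i\otimes\mathfrak g_i$, because a split strictly lowers degrees. Taking $v=u$ and cancelling $u$ shows that $D$ is negligible on $\mathfrak g_i$. Together with (5.2) on $S^1$, this gives
$$D\approx0\ \text{ on }\mathfrak g_i\qquad\text{if }2i\le n\text{ or }i=n.\tag{5.4}$$

Two further consequences of (5.3) are needed. Taking the component whose first tensor-factor has degree $k$ gives
$$T_k(u,w)\approx\frac{ck}{n-\deg u}\,w\otimes Du\qquad\text{if }k=\deg w<\deg u.\tag{5.5}$$
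Also, whenever $k<\deg u$,
$$d_k[u,v]\approx\chi\,T_k(u,v),\qquad\text{where }\chi=\begin{cases}1&\text{if }k=\deg v,\\2&\text{otherwise.}\end{cases}\tag{5.6}$$
For $k=\deg v$, this is a component of $R_3\approx0$. For other $k$, the relevant component of $\Omega(u,v)$ is negligible by (5.3), so the proof of (4.3) applies.

As in Lemma 4.1, apply $d_k$ to the Jacobi relation for $[u,[v,w]]$, now using (5.6). The two resulting coefficients of $T_k(u,[v,w])$ are 1 and 4 if $k=\deg v+\deg w$. They are 2 and 1 if $k=\deg v=\deg w$. Hence, for $k<\deg u$,
$$T_k(u,[v,w])\approx0\qquad\text{if }k=\deg v+\deg w\ \text{ or }\ k=\deg v=\deg w.\tag{5.7}$$

*Step 2: $Du\otimes[v,w]\approx0$.* By (5.4), assume $\deg u>n/2$. As the total degree is at most $n$, the degree $k$ of $[v,w]$ is less than $\deg u$. Now combine (5.5), for the pair $u,[v,w]$, with (5.7).

*Step 3: $[Du,v]\approx0$ and $D[u,v]\approx0$.* Applying $b$ to $R_3$ and using $R_1$ gives
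$$D[u,v]\approx[Du,v]+[u,Dv].$$
So it suffices to prove the first claim. Write $i=\deg u$ and $l=\deg v$. By (5.4), assume $i>n/2$. Then $l<n/2$, so $Dv\approx0$ and $D[u,v]\approx[Du,v]$. If $i+l=n$, then (5.4) completes the step.

Suppose $i+l<n$. Set $k:=l$ if $i+2l\le n$. Otherwise set $k:=1$, and note that then $l>1$. In both cases $i+l+k\le n$. Introduce a further input $w$, of degree $k$.

First, $T_k(u,[v,w])\approx0$. If $k=l$, this is (5.7). If $k=1<l$, then (5.6) gives
$$2T_1(u,[v,w])\approx d_1[u,[v,w]]\approx-2T_1([v,w],u).$$
The last expression is built from $d_1[v,w]$. By (5.6) and (5.5), this is, up to a negligible map, a multiple of $w\otimes Dv\approx0$.

Now write $u'\otimes u''$ for $d_ku$. Use in turn (5.5), then (5.6), then the Jacobi relation with the previous paragraph, and then (5.5) again:
$$\begin{aligned}
\frac{ck}{n-i-l}\,w\otimes[Du,v]&\approx T_k([u,v],w)\\
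&\approx\chi\,u'\otimes[[u'',v],w]\\
&\approx\chi\,u'\otimes[[u'',w],v]\\
&\approx\frac{\chi ck}{n-i}\,w\otimes[Du,v].
\end{aligned}$$
The first and last coefficients differ. This is clear when $k=l$, as then $\chi=1$. In the other case $\chi=2$, and equality would force $n=i+2l$, contrary to the choice of $k$.

So $w\otimes[Du,v]\approx0$. Since $\mathfrak g_1\ne0$, and there is nothing to prove if $\mathfrak g_l=0$, the factor $w$ can be cancelled.

*Step 4: conclusion.* The relations (5.3) and (5.4) are self-dual, as is the set of relations $R_1,R_2,R_3\approx0$. So the deductions from them above remain valid with all edges reversed. Hence $D\otimes d$, $(D\otimes\iota)d$ and $dD$ are negligible too.

Consider any extended defect. If $R$ is $R_1$, $R_2$ or $R_3$, it is negligible by Lemma 5.1.a. If $R=\Omega$, then (5.3) reduces it to the case $R=D$. If $R=D$, write it as a composite that performs one vertex at a time, apart from $D$ itself. Then $D$, together with the vertex performed immediately before or after it, forms one of the six maps just shown to be negligible.

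So all extended defects are negligible, and $\nu=\infty$ by Lemma 5.1.c. ∎

*Proof of Theorem 2.3.* By the proof of Theorem 2.2, $n_0$ is the least degree in which $D$ or $\Omega$ is non-zero. By the proof of Theorem 2.1, the relations (5.3) and (5.4) are equalities.

Equation (5.3) expresses $\Omega$ in degree $n_0$ through $D$ in lower degrees, so $\Omega$ vanishes in degree $n_0$. Hence there is $u\in\mathfrak g_{n_0}$ with $Du\ne0$. Then (5.4) forces $n_0<n<2n_0$. For $0\ne y\in\mathcal H_1$, equation (5.3) reads
$$\Omega(u,y)=\frac{3a}{2(a+1)(n-n_0)}\,Du\cdot y.\tag{5.8}$$
Neither $\Omega(u,y)$ nor the non-zero element $Du\cdot y$ depends on $a$ or $n$, so neither does the scalar. ∎

**Example 5.2 (Permutations).** The Malvenuto–Reutenauer algebra has $\mathcal H_1=\mathbb Fy$, so it is cocommutative up to degree 2. By [LZ24, Sec. 1.3], $\Psi^2$ is not diagonalisable in degree 3. So $n_0=3$, by Theorem 2.2.

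Each $u\in\mathfrak g_3$ has $du=y\wedge w$ for some $w\in\mathfrak g_2$, whence $\Omega(u,y)=-\frac12Du\cdot y$. But the scalar in (5.8) is positive for integers $a\ge2$. So there is no exceptional degree: for every integer $a\ge2$ and every $n\ge3$, the map $\Psi^a$ has a non-trivial Jordan block on $\mathcal H_n$.

## Bibliography

[AL15] M. Aguiar and A. Lauve. The characteristic polynomial of the Adams operators on graded connected Hopf algebras. *Algebra Number Theory* 9 (2015), 547–583.

[DPR14] P. Diaconis, C. Y. A. Pang and A. Ram. Hopf algebras and Markov chains: two examples and a theory. *J. Algebraic Combin.* 39 (2014), 527–585.

[EE05] B. Enriquez and P. Etingof. On the invertibility of quantization functors. *J. Algebra* 289 (2005), 321–345.

[EK98] P. Etingof and D. Kazhdan. Quantization of Lie bialgebras, II. *Selecta Math.* 4 (1998), 213–231.

[Koc04] J. Kock. *Frobenius Algebras and 2D Topological Quantum Field Theories.* Cambridge University Press, 2004.

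[LMS06] R. Landers, S. Montgomery and P. Schauenburg. Hopf powers and orders for some bismash products. *J. Pure Appl. Algebra* 205 (2006), 156–188.

[LZ24] Y.-Y. Li and G.-S. Zhou. The Adams operators on connected graded Hopf algebras. arXiv:2402.13774.

[Pan14] C. Y. A. Pang. *Hopf Algebras and Markov Chains.* arXiv:1412.8221.

[Pat93] F. Patras. La décomposition en poids des algèbres de Hopf. *Ann. Inst. Fourier* 43 (1993), 1067–1087.
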